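\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bH{\mathbb H}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\def\fr{\mathfrak r}
\def\fz{\mathfrak z}
\def\eps{\varepsilon}
\def\tr{{\rm Tr}}
\def\vol{{\rm vol}}
\def\Rem{{\rm Rem}}
\def\Pf{{\rm Pf}}
\def\pf{{\rm pf}}

\begin{document}

\title{Remainders in the Weyl law on compact nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the remainder in the Weyl law on a compact nilmanifold $\Gamma\backslash G$ of homogeneous dimension $Q$.
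For every sub-Laplacian in step two and every $\Gamma$, it is $O(\Lambda^{Q/2-1}\log\Lambda)$, except for an explicit family of groups on which it is $O(\Lambda^{Q/2-3/4})$.
Both exponents are optimal, and both bounds fail in step three.
In arbitrary step, we gain a power of $\Lambda$ over the H\"ormander-type bound $O(\Lambda^{(Q-1)/2})$.
We also extend Fischer's short-time asymptotics for positive Rockland operators from Schwartz multipliers to multipliers of finite regularity, with the optimal error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The size of the remainder in the Weyl law is a classical problem for elliptic operators. H\"ormander \cite{Hormander} found the best general bound, and on flat tori any improvement of it is a lattice point problem.
For sub-Laplacians and Rockland operators, the leading term is known in great generality \cite{Metivier,DH,CHT,FM,LMSZ}, but much less is known about the remainder.

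We study this remainder on a compact nilmanifold $M=\Gamma\backslash G$. Here $G$ is a graded Lie group of homogeneous dimension $Q$, and $\Gamma$ is any discrete co-compact subgroup. The dilations are normalised so that their smallest weight is $1$.
A positive Rockland operator $\cR$ of degree $\nu$ on $G$ induces an operator $\cR_M$ on $M$.
Fischer \cite[Theorem 1.1]{Fischer} proved that for $\psi\in\cS(\bR)$ the integral kernel $K_t$ of $\psi(t\cR_M)$ satisfies, as $t\to0$,
\begin{equation}\label{eq_fischer}
K_t(\dot x,\dot x)=c(\psi)\,t^{-Q/\nu}+O(t^\infty),\qquad
c(\psi):=c_0\int_0^\infty\psi(E)E^{Q/\nu}\frac{dE}{E},
\end{equation}
where $c_0>0$ depends only on $G$ and $\cR$.
Let $N(\Lambda)$ be the number of eigenvalues of $\cR_M$ in $[0,\Lambda]$, and set
$$
\Rem(\Lambda):=N(\Lambda)-\frac{\nu c_0}{Q}\vol(M)\,\Lambda^{Q/\nu}.
$$
The Weyl law deduced from \eqref{eq_fischer} in \cite{Fischer} reads $\Rem(\Lambda)=o(\Lambda^{Q/\nu})$.

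Our statement needs two definitions. For $j\in\bN_0$, let $\cV_j$ be the space of functions on $[0,\infty)$ of the form
$$
\psi(E)=\int_{(0,\infty)}(u-E)_+^j\,d\beta(u)
\qquad\mbox{with}\qquad \int(1+u)^{j+Q/\nu}d|\beta|(u)<\infty,
$$
where $\beta$ is a complex measure and $x_+^0:=1_{x\geq0}$. Thus $\psi^{(j)}$ has bounded variation. Schwartz functions belong to every $\cV_j$, and $1_{[0,1]}\in\cV_0$.

We call a stratified group of step two, with Lie algebra $\fg_1\oplus\fg_2$, \emph{exceptional} if, for generic $\mu\in\fg_2^*$, the radical of the form $\mu([\cdot,\cdot])$ on $\fg_1$ is a central line. In other words, $G=\bR\times G'$ where the generic form of $G'$ is non-degenerate. The simplest example is $\bR\times\bH_1$, with $\bH_1$ the three-dimensional Heisenberg group.

\begin{theorem}\label{thm_main}
Let $G$, $\Gamma$ and $\cR$ be as above.
\begin{description}
\item[(i) Short-time asymptotics]
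If $\psi\in\cV_j$, then $\psi(t\cR_M)$ is trace-class, its kernel is continuous, and, uniformly in $\dot x\in M$,
$$
K_t(\dot x,\dot x)=c(\psi)\,t^{-Q/\nu}+O\big(t^{-(Q-j-1)/\nu}\big)\qquad\mbox{as } t\to0 .
$$
In particular $\Rem(\Lambda)=O(\Lambda^{(Q-1)/\nu})$.

\item[(ii) Power saving in every step]
Assume that $\cR$ is a sub-Laplacian on a non-abelian stratified group, or that the centre of $\fg$ contains no non-zero vector of weight $1$. Then there is $\delta>0$ such that
$$
\Rem(\Lambda)=O\big(\Lambda^{(Q-1-\delta)/\nu}\big).
$$

\item[(iii) Step two]
If $\cR$ is a sub-Laplacian on a stratified group of step two, then
$$
\Rem(\Lambda)=
\begin{cases}
O(\Lambda^{Q/2-1}\log\Lambda)&\mbox{if $G$ is not exceptional},\\
O(\Lambda^{Q/2-3/4})&\mbox{if $G$ is exceptional}.
\end{cases}
$$
\end{description}
\end{theorem}

Part (i) contains \eqref{eq_fischer}, and its error is attained on the circle for every $j$ (Remark \ref{rem_sharp}). The exponents in Part (iii) are also optimal:

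\begin{theorem}\label{thm_lower}
Let $\eps(\Lambda)$ be any positive function tending to $0$ at infinity.
\begin{enumerate}
\item On the standard quotient of $\bH_1$, the remainder is not $o(\Lambda^{Q/2-1}\log\log\Lambda)$.
\item The group $\bR\times\bH_1$ has a compact quotient on which the remainder of the sub-Laplacian is not $O(\eps(\Lambda)\Lambda^{Q/2-3/4})$.
\item There is a stratified group of step three with a compact quotient on which the remainder of a sub-Laplacian is not $O(\eps(\Lambda)\Lambda^{Q/2-2/3})$.
\end{enumerate}
\end{theorem}

Item (1) can be read off the well-known spectrum and is included for comparison. Items (2) and (3) come from subgroups $\Gamma$ of Liouville type.

The closest earlier result is due to Strichartz \cite{Strichartz}, who obtained the remainder $O(\Lambda^{Q/2-1}\log\Lambda)$ on Heisenberg manifolds from their explicit spectrum.
Wave trace methods give the bound $O(\Lambda^{(Q-1)/2})$ on three-dimensional contact manifolds (Melrose \cite{Melrose}) and on four-dimensional quasi-contact manifolds (Savale \cite{Savale}).
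The latter include the quotients of $\bR\times\bH_1$. There \cite{Savale} gives $O(\Lambda^2)$, and $o(\Lambda^2)$ under a dynamical hypothesis, whereas we find the optimal bound $O(\Lambda^{7/4})$.
Spectra and heat traces in step two were computed in \cite{Pesce,BFI}.
Riemannian Heisenberg manifolds \cite{PT} and the number of points of $\Gamma$ in large balls \cite{Mao} lead to different lattice point problems.
We know of no earlier remainder estimate covering all step-two nilmanifolds, and of no earlier power saving in higher step.

We do not determine the best exponent in step three or higher. Theorem \ref{thm_lower} (3) only shows that a value of $\delta$ valid for all sub-Laplacians cannot exceed $1/3$. The gap between $\log\Lambda$ and $\log\log\Lambda$ also remains.

Part (i) follows the Fourier Tauberian method of \cite{Hormander}, with a Combes--Thomas argument \cite{CT} in place of the finite propagation speed of sub-Laplacians.
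Part (ii) uses longer times, together with cancellation along conjugacy classes.
Part (iii) starts from Landau's smoothing method for lattice points in balls. Two difficulties arise which are absent for Heisenberg groups: the radical of $\mu([\cdot,\cdot])$ moves with $\mu$, and the eigenvalues of this form may cross and degenerate. They are handled in Lemmata \ref{lem_count} and \ref{lem_tau}.

\medskip

Section \ref{sec_prelim} contains preliminaries. The three parts of Theorem \ref{thm_main} are proved in Sections \ref{sec_asymp}, \ref{sec_power} and \ref{sec_two}, and Theorem \ref{thm_lower} in Section \ref{sec_lower}.

\medskip

\noindent\textbf{Convention:}
We write $\Lambda=\lambda^\nu$, with $\lambda$ large, and $0$ for the neutral element of $G$. Implicit constants may depend on $G$, $\Gamma$ and $\cR$. Euclidean Fourier transforms are $\widehat f(v)=\int f(\xi)e^{-i\xi\cdot v}d\xi$. A lattice $\cZ$ in a Euclidean space has covolume $|\cZ|$ and dual $\cZ^*=\{\xi:\xi\cdot\cZ\subset2\pi\bZ\}$.

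\section{Preliminaries on nilmanifolds and Rockland operators}\label{sec_prelim}

\subsection{Nilmanifolds}
General references are \cite{CG,FR,Fischer}. We denote the dilations by $D_r$.
As their weights are at least $1$, there is a symmetric and subadditive homogeneous norm $\|\cdot\|$ on $G$ \cite{HS}. Euclidean norms are denoted by $|\cdot|$.

We fix a bounded fundamental domain $\Omega$ for $\Gamma$. There are $O(R^Q)$ elements of $\Gamma$ with $\|\gamma\|\leq R$ when $R\geq1$. By compactness and the triangle inequality, there is $c_1>0$ such that
\begin{equation}\label{eq_sep}
\|x^{-1}\gamma x\|\geq c_1(1+\|\gamma\|),\qquad x\in\Omega,\ \gamma\in\Gamma\setminus\{0\}.
\end{equation}
The set $\log\Gamma$ generates a lattice of $\fg$, and the upper and lower central series are rational with respect to it \cite[Chapter 5]{CG}.

\subsection{Kernels}
Let $A=e^{-\cR}$. Then $Af=f*p$, where $p\in\cS(G)$ and $p(x^{-1})=\overline{p(x)}$.
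For a bounded Borel function $g$ on $[0,1]$, the convolution kernel of $g(A)A^2$ is
\begin{equation}\label{eq_kappa}
\kappa_g(y)=\big(g(A)p,\ p(y^{-1}\cdot)\big)_{L^2(G)} .
\end{equation}
Christ's Plancherel formula (see \cite[Section 3.3]{Fischer}) says that
\begin{equation}\label{eq_m}
\kappa_g(0)=\int g\,d\fm,\qquad \|g(A)p\|_{L^2}^2=\int|g|^2d\fm,\qquad
d\fm(a)=c_0\,a\,(\log\tfrac1a)^{Q/\nu-1}da .
\end{equation}
The measure $\fm$ on $(0,1)$ is finite, and its density is bounded near $a_0:=1/e$.

Let $(\varphi_i)$ be an orthonormal basis of eigenfunctions of $\cR_M$, with eigenvalues $\Lambda_i$.
If $g$ is smooth on $[0,1]$, then $g(e^{-E})e^{-2E}$ is a Schwartz multiplier on $[0,\infty)$. The periodisation formula \cite[Section 3.4]{Fischer} and homogeneity then give
\begin{equation}\label{eq_pretrace}
\lambda^{-Q}\sum_i g(e^{-\Lambda_i/\Lambda})e^{-2\Lambda_i/\Lambda}|\varphi_i(\dot x)|^2
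=\sum_{\gamma\in\Gamma}\kappa_g\big(D_\lambda(x^{-1}\gamma x)\big).
\end{equation}
The left-hand side is monotone in $g$.

\subsection{A propagation estimate}

\begin{lemma}\label{lem_prop}
There is $B\geq1$ with the following property. If $g\in L^1(\bR)$ and $\widehat g$ is supported in $[-T,T]$ with $T\geq1$, then for every $L$
$$
|\kappa_g(y)|\leq C_L\,T\,\|g\|_{L^1}\|y\|^{-L}\qquad\mbox{whenever }\|y\|\geq BT .
$$
\end{lemma}

\begin{proof}
By Fourier inversion, it suffices to show that $(e^{itA}p,p(y^{-1}\cdot))=O(\|y\|^{-\infty})$ uniformly for $|t|\leq\|y\|/B$.
Set $\rho=\|y\|^{1/2}$, $p'=p\,1_{\|\cdot\|\leq\rho}$ and $A'f=f*p'$. The operator $A'$ is self-adjoint. Both $\|p-p'\|_{L^2}$ and $\|e^{itA}-e^{itA'}\|\leq|t|\,\|p-p'\|_{L^1}$ are $O(\rho^{-\infty})$, so we may replace $p,A$ by $p',A'$.

Let $W(x)=\exp(\min(\|x\|,\|y\|)/\rho)$. If $\|x'^{-1}x\|\leq\rho$, then $|W(x)/W(x')-1|\leq2\|x'^{-1}x\|/\rho$.
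Hence $\|WA'W^{-1}-A'\|\leq B_0/\rho$ with $B_0=2\int\|x\|\,|p(x)|dx$, and so $\|We^{itA'}W^{-1}\|\leq e^{B_0|t|/\rho}$.
We have $W\leq e$ on the support of $p'$, and $W\geq e^{\rho-1}$ on that of $p'(y^{-1}\cdot)$. Therefore
$$
\big|(e^{itA'}p',p'(y^{-1}\cdot))\big|\leq\|p\|_{L^2}^2\,e^{2-\rho+B_0|t|/\rho}\lesssim e^{-\rho/2}
$$
as soon as $B\geq2B_0$.
\end{proof}

\section{Asymptotics for multipliers of finite regularity}\label{sec_asymp}

Fix $j\in\bN_0$. Let $g$ be a real compactly supported function which vanishes on $(-\infty,a_0)$, is smooth on $[a_0,\infty)$, and equals $a^{-2}(1+\log a)^j$ on $[a_0,1]$. For this $g$, the left-hand side of \eqref{eq_pretrace} is $\lambda^{-Q}e_j(\Lambda,\dot x)$, where
$$
e_j(\Lambda,\dot x):=\sum_i(1-\Lambda_i/\Lambda)_+^j\,|\varphi_i(\dot x)|^2 .
$$

\begin{lemma}\label{lem_major}
For $T\geq1$ there are real functions $g_T^\pm$, bounded in $L^1(\bR)\cap L^\infty(\bR)$ uniformly in $T$, whose Fourier transforms are supported in $[-T,T]$ and which satisfy on $[0,1]$
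$$
g_T^-\leq g\leq g_T^+,\qquad (g_T^+-g_T^-)(a)\lesssim T^{-j}(1+T|a-a_0|)^{-2}.
$$
Consequently $\kappa_{g_T^\pm}(0)=\kappa_g(0)+O(T^{-j-1})$.
\end{lemma}

\begin{proof}
Take a real $\phi\in\cS(\bR)$ with $\widehat\phi$ supported in $[-1,1]$ and equal to $1$ near $0$, and set $g_T=g*T\phi(T\cdot)$.
The Taylor polynomial of order $j+1$ of $g$ at $a$ (from the right if $a=a_0$) approximates $g(a+u)$ within $O(|u|^{j+2}+|u|^j1_{|u|\geq|a-a_0|})$.
The moments of $\phi$ of positive order vanish, so $|g_T-g|(a)\lesssim T^{-j}(1+T|a-a_0|)^{-2}$ on $[0,1]$.

Convolving $(1+|u|)^{-2}$ with a non-negative band-limited Schwartz function gives a function $h(u)\asymp(1+|u|)^{-2}$ with $\widehat h$ supported in $[-1,1]$.
We take $g_T^\pm(a)=g_T(a)\pm CT^{-j}h(T(a-a_0))$. The last assertion follows from \eqref{eq_m}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (i)]
Apply \eqref{eq_pretrace} to $g_{T_0}^\pm$ with
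$$
T_0:=c_1\lambda/B .
$$
By \eqref{eq_sep} and Lemma \ref{lem_prop}, the terms $\gamma\neq0$ add up in absolute value to $O(\lambda^{-\infty})$. With $\sigma=(Q-j-1)/\nu$, Lemma \ref{lem_major} gives
\begin{equation}\label{eq_riesz}
e_j(\Lambda,\dot x)=\kappa_g(0)\Lambda^{Q/\nu}+O\big((1+\Lambda)^\sigma\big).
\end{equation}
This is trivial for bounded $\Lambda$, so it holds for all $\Lambda>0$.

Let $\psi\in\cV_j$. As $|\psi(E)|\leq\int_{u\geq E}u^jd|\beta|(u)$, the case $j=0$ of \eqref{eq_riesz} shows that $\sum_i|\psi(t\Lambda_i)|\,|\varphi_i|^2$ converges uniformly. Hence $\psi(t\cR_M)$ is trace-class with continuous kernel, and
$$
K_t(\dot x,\dot x)=\int u^je_j(u/t,\dot x)\,d\beta(u).
$$
We insert \eqref{eq_riesz}. The main term gives $c(\psi)t^{-Q/\nu}$. Since $j+\sigma\geq0$, we have $u^j(1+u/t)^\sigma\leq t^{-\sigma}(1+u)^{j+Q/\nu}$ for $t\leq1$, so the error is $O(t^{-\sigma})$.
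\end{proof}

\begin{remark}\label{rem_sharp}
On the circle, Poisson summation shows that the error in $\sum_{n\in\bZ}(1-n^2/\lambda^2)_+^j$ is, to leading order, $\lambda^{-j}$ times a non-zero periodic function of $\lambda$. So Part (i) is optimal for each $j$.

Non-commutativity alone does not give a saving which is uniform in $\cR$.
Let $\cL'$ be a sub-Laplacian on a nilmanifold $M'$, and take $\cR=(-\partial^2)^l+(\cL')^l$ on $(\bR/2\pi\bZ)\times M'$, with $l>Q-1$.
The interval $[n^{2l},n^{2l}+n^{2l-2}]$ contains $\gtrsim n^{(Q-1)(1-1/l)}$ eigenvalues, while the main term increases on it by $O(n^{Q-2})$. Hence $\Rem(\Lambda)\neq o(\Lambda^{(Q-1)(1-1/l)/\nu})$.
\end{remark}

\section{A power saving in every step}\label{sec_power}

\subsection{Reduction to one element of $\Gamma$}
We assume the hypothesis of Theorem \ref{thm_main} (ii), so $G$ is not abelian. Let $\upsilon$ be the smallest weight greater than $1$.
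We take $j=0$ and $T=\lambda R$ with $1\leq R\leq\lambda^{(\upsilon-1)/2}$.
For either sign, the function $b=g_T^\pm-g_{T_0}^\pm$ satisfies
\begin{equation}\label{eq_b}
|b(a)|\lesssim w_\lambda(a):=(1+\lambda|a-a_0|)^{-2},\qquad |b'(a)|\lesssim T,\qquad a\in[0,1],
\end{equation}
by Lemma \ref{lem_major} and Bernstein's inequality.

\begin{proposition}\label{prop_one}
There is $\delta_0>0$ such that, uniformly in $R$ and in $\gamma\in\Gamma\setminus\{0\}$,
$$
I_\gamma:=\int_\Omega\kappa_b\big(D_\lambda(x^{-1}\gamma x)\big)dx=O(\lambda^{-1-\delta_0}).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main} (ii)]
We integrate \eqref{eq_pretrace} for $g_T^\pm$ over $\Omega$. The term $\gamma=0$ is $\vol(M)\kappa_g(0)+O(1/T)$.
By Lemma \ref{lem_prop}, up to $O(\lambda^{-\infty})$ we may discard the terms with $\|\gamma\|\geq CR$, and replace $g_T^\pm$ by $b$ in the remaining terms $\gamma\neq0$. Hence
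$$
\lambda^{-Q}|\Rem(\Lambda)|\lesssim(\lambda R)^{-1}+R^Q\lambda^{-1-\delta_0}.
$$
We take for $R$ a small positive power of $\lambda$.
\end{proof}

Proposition \ref{prop_one} follows from Lemmata \ref{lem_noncentral}, \ref{lem_central} and \ref{lem_abelian} below. They cover all cases because the centre is graded.

\subsection{Non-central elements}

\begin{lemma}\label{lem_noncentral}
If $\gamma$ is not central, then $I_\gamma=O(\lambda^{-3/2})$.
\end{lemma}

\begin{proof}
Write $y_x=D_\lambda(x^{-1}\gamma x)$. By \eqref{eq_kappa} and the Cauchy--Schwarz inequality,
$$
|I_\gamma|^2\leq\|b(A)p\|_{L^2}^2\int_\Omega\int_\Omega|(p*p)(y_x^{-1}y_{x'})|\,dx\,dx' .
$$
The first factor is $O(1/\lambda)$ by \eqref{eq_m} and \eqref{eq_b}.
We have $y_x^{-1}y_{x'}=D_\lambda\exp Y$ with $Y\in[\fg,\fg]$. The weights of $[\fg,\fg]$ are at least $2$, so the integrand is $O((1+\lambda^2|Y|)^{-2})$.

Let $\{0\}=\fz_0\subset\fz_1\subset\ldots$ be the upper central series. Then $X=\log\gamma$ lies in $\fz_{i+1}\setminus\fz_i$ for some $i\geq1$. As $[X,\fg]$ is central modulo $\fz_{i-1}$,
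$$
Y\equiv[X,\log x'-\log x]\mod\fz_{i-1}.
$$
The linear map $[X,\cdot]:\fg\to\fg/\fz_{i-1}$ is non-zero. In rational bases its entries are rational with bounded denominators, so its norm is bounded below independently of $\gamma$. The double integral is therefore $O(\lambda^{-2})$.
\end{proof}

\subsection{Generic representations}
We recall some facts from \cite[Sections 3.1 and 4.1--4.3]{CG}.
Choose a strong Malcev basis of $\fg$ which consists of homogeneous vectors and starts with a basis of the centre.
The generic coadjoint orbits are parametrised by a Zariski open subset $U$ of a coordinate subspace $V\subset\fg^*$, and $V$ contains the dual vectors of the central basis vectors.
The map $\Pi$ sending a generic functional to the point of $U$ on its orbit is rational.
Let $\pi_\ell$ be the representation attached to $\ell\in U$, and $\pi_\ell(f)=\int f(x)\pi_\ell(x)^*dx$. The Plancherel measure is $|\Pf(\ell)|d\ell$ for a polynomial $\Pf$.
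Kirillov's character formula gives, for $f\in\cS(G)\cong\cS(\fg)$ and measurable $S\subset U$,
\begin{equation}\label{eq_kirillov}
\int_S\tr\,\pi_\ell(f)\,|\Pf(\ell)|\,d\ell=C\int_{\Pi^{-1}(S)}\widehat f(l)\,dl .
\end{equation}

The operator $\pi_\ell(p)=e^{-\pi_\ell(\cR)}$ is trace-class (see \cite[Chapter 4]{FR} for this functional calculus). Let $a_i(\ell)=e^{-E_i(\ell)}\in(0,1)$ be its eigenvalues in decreasing order.
Under the dual dilations, $U$ is invariant, the Plancherel measure is homogeneous of degree $Q$, and $E_i(D_r\ell)=r^\nu E_i(\ell)$.
For central $z$ and smooth $g$, Fourier inversion reads
\begin{equation}\label{eq_inversion}
\kappa_g(\exp z)=\sum_i\int_Ue^{i\ell(z)}g(a_i(\ell))\,a_i(\ell)^2\,|\Pf(\ell)|\,d\ell .
\end{equation}

\begin{lemma}\label{lem_generic}
There are a non-zero polynomial $P$ on $V$ and $L,c>0$ such that, for $0<\eta<1$, the set $U_\eta=\{\ell:|P(\ell)|\geq\eta,\ |\ell|\leq1/\eta\}$ is contained in $U$ and
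\begin{enumerate}
\item $|a_i(\ell')-a_i(\ell)|+|\Pf(\ell')/\Pf(\ell)-1|\lesssim\eta^{-L}|\ell'-\ell|$ for all $\ell,\ell'\in U_\eta$ and all $i$;
\item $\sum_i\int_{U\setminus U_\eta}a_i(\ell)|\Pf(\ell)|d\ell\lesssim\eta^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Vergne polarisation at $\ell$ is a sum of kernels of matrices which are linear in $\ell$. Outside a hypersurface, there is therefore a weak Malcev basis through it depending rationally on $\ell$.
This basis realises $\pi_\ell$ on a fixed space $L^2(\bR^d)$. The smooth vectors are $\cS(\bR^d)$, and the enveloping algebra is mapped onto the algebra of all differential operators with polynomial coefficients \cite[Section 4.1]{CG}.
Since the group law is polynomial, the coefficients of $\pi_\ell(u)$ are rational in $\ell$ for each $u$ in the enveloping algebra. We claim that there are finite sums
$$
\pi_\ell(\cR)=\sum_mc_m(\ell)\Delta_m,\qquad \Delta_m=\sum_nc_{mn}(\ell)\pi_\ell(u_n),
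$$
with fixed differential operators $\Delta_m$, fixed $u_n$, and rational functions $c_m,c_{mn}$.
The first identity is clear. The second is a linear system which is solvable for each $\ell$, hence solvable with $u_n$ of bounded degree on a set of $\ell$ of positive measure. Comparing ranks shows that it is solvable over the field of rational functions.

Let $P$ be a multiple of $\Pf$ and of all the denominators which vanishes on all the excluded $\ell$.
We have $\|\pi_\ell(u_n)\pi_\ell(p)\|\leq\|u_np\|_{L^1}$. So the restriction of $\pi_\ell(u_n)$ to the span of the eigenvectors of index at most $i$ has norm $O(1/a_i(\ell))$.
Using this span in the min-max principle, we get
$$
E_i(\ell')\leq E_i(\ell)+C\eta^{-L}|\ell'-\ell|/a_i(\ell),\qquad \ell,\ell'\in U_\eta .
$$
Since $e^{-x}\geq1-x$, this gives $a_i(\ell')\geq a_i(\ell)-C\eta^{-L}|\ell'-\ell|$. Exchanging $\ell$ and $\ell'$ proves the estimate for $a_i$. The one for $\Pf$ holds because $\Pf$ divides $P$.

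By \eqref{eq_kirillov}, the sum in (2) is bounded by the integral of $C|\widehat p|$ over the set where $|P\circ\Pi|<\eta$ or $|\Pi|>1/\eta$. Here $\widehat p$ is Schwartz, $\Pi$ is rational and $P\circ\Pi\neq0$. So (2) follows from the power bound for the measure of sublevel sets of a non-zero polynomial.
\end{proof}

\subsection{Central elements}
If $\gamma$ is central, then $I_\gamma=\vol(M)\kappa_b(\exp z)$ with $z=D_\lambda\log\gamma$.

\begin{lemma}\label{lem_central}
The estimate of Proposition \ref{prop_one} holds if $\gamma\neq0$ is central and $\log\gamma$ has no component of weight $1$.
\end{lemma}

\begin{proof}
We have $|z|\gtrsim\lambda^\upsilon$. Choose $h\in V$ with $h(z)=\pi$ and $|h|\lesssim\lambda^{-\upsilon}$, so that $T|h|\lesssim\lambda^{-(\upsilon-1)/2}$.
With $F_i=b(a_i)a_i^2|\Pf|$, formula \eqref{eq_inversion} gives
\begin{equation}\label{eq_diff}
2|\kappa_b(\exp z)|\leq\sum_i\int_V|F_i(\ell+h)-F_i(\ell)|\,d\ell .
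\end{equation}
Let $\eta=\lambda^{-\eps_0}$. We fix $\eps_0>0$ so small that $\eta^{-L}T|h|\lesssim\eta$, and that for $1/2\leq r\leq1$ the translations by $\pm D_rh$ map $U_{2\eta}$ into $U_\eta$ and $U_\eta$ into $U_{\eta/2}$.
Let $S_\eta$ be the set of $\ell$ such that $D_r\ell\in U_\eta$ for some $r\in[1/2,1]$.

We first treat the complement of $S_\eta$. Uniformly in $a\in(0,1)$, we have $\int_{1/2}^1w_\lambda(a^{r^{-\nu}})dr\lesssim1/\lambda$. Substituting $\ell'=D_r\ell$ and averaging over $r$, we obtain
$$
\sum_i\int_{U\setminus S_\eta}|F_i|\,d\ell
\lesssim\sum_i\int_{U\setminus U_\eta}\int_{1/2}^1w_\lambda\big(a_i(\ell')^{r^{-\nu}}\big)dr\ a_i(\ell')|\Pf(\ell')|\,d\ell'
\lesssim\frac{\eta^c}{\lambda}.
$$
If $\ell\notin S_\eta$, then $\ell+h\notin S_{2\eta}$. So these $\ell$ contribute $O(\eta^c/\lambda)$ to \eqref{eq_diff}.

Now let $\ell\in S_\eta$. Lemma \ref{lem_generic} (1) and the relation $a_i(\ell)=a_i(D_r\ell)^{r^{-\nu}}$ give
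$$
|a_i(\ell+h)-a_i(\ell)|+|\Pf(\ell+h)/\Pf(\ell)-1|\lesssim\eta/T .
$$
Where $a_i(\ell)\leq a_0/2$, both values of $b$ are $O(\lambda^{-2})$, and the total contribution is $O(\lambda^{-2})$. Elsewhere, \eqref{eq_b} yields
$$
|F_i(\ell+h)-F_i(\ell)|\lesssim\min\big(\eta,w_\lambda(a_i(\ell))\big)\,a_i(\ell)^2|\Pf(\ell)| .
$$
This contributes $\lesssim\int\min(\eta,w_\lambda)d\fm\lesssim\eta^{1/2}\lambda^{-1}+\lambda^{-2}$.
\end{proof}

\begin{lemma}\label{lem_abelian}
Let $\cR$ be a sub-Laplacian in step $s\geq2$. If $\gamma$ is central and $\log\gamma$ has a non-zero component of weight $1$, then $I_\gamma=O(\lambda^{-1-1/(2s)})$.
\end{lemma}

\begin{proof}
Let $\fa$ be the space of central vectors in $\fg_1$. Its orthogonal complement in $\fg_1$ generates a stratified group $G'$, of homogeneous dimension $Q'$. We have $G=\fa\times G'$, and $\cR$ is the sum of the Laplacian of $\fa$ and a sub-Laplacian of $G'$.
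Write $z=v+z'$ accordingly. As $\Gamma$ projects onto a lattice of $\fg_1$, we have $|v|\gtrsim\lambda$.
With $\psi(E)=b(e^{-E})e^{-2E}$, Fourier inversion on $\fa$ and on $G'$ gives
$$
\kappa_b(\exp z)=C\sum_i\iint e^{i\xi\cdot v+i\ell(z')}\,\psi\big(|\xi|^2+E_i(\ell)\big)\,|\Pf(\ell)|\,d\ell\,d\xi ,
$$
where $\ell$, $E_i$ and $\Pf$ now refer to $G'$.

Write $\ell=D_\rho\ell_0$ with $E_i(\ell_0)=1$. The measure in $(i,\ell)$ becomes $\rho^{Q'-1}d\rho$ times a measure in $(i,\ell_0)$, which is finite by \eqref{eq_m}.
Then put $\rho=r\cos\vartheta$ and $\xi=r\sin\vartheta\,\omega$ with $|\omega|=1$.
The phase is a real trigonometric polynomial in $\vartheta$ of degree at most $s$, and its coefficient of $\sin\vartheta$ is $r\,\omega\cdot v$.
At every point, one of the first $2s$ derivatives of such a polynomial is comparable to its largest non-constant coefficient.
By van der Corput's lemma \cite[Chapter VIII]{Stein}, the integral in $\vartheta$ is $O(|r\,\omega\cdot v|^{-1/(2s)})$. Hence, by \eqref{eq_b},
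$$
|\kappa_b(\exp z)|\lesssim|v|^{-1/(2s)}\int_0^\infty|\psi(r^2)|\,r^{Q-1-1/(2s)}dr\lesssim\lambda^{-1-1/(2s)} .
$$
\end{proof}

\section{Sub-Laplacians in step two}\label{sec_two}

\subsection{The counting function}
We identify $G$ with $\fg_1\oplus\fg_2$, with the law
$$
(v,z)(v',z')=(v+v',z+z'+\tfrac12[v,v']).
$$
The space $\fg_1$ carries the inner product defining the sub-Laplacian, and we fix one on $\fg_2$. Let $n_i=\dim\fg_i$, so that $Q=n_1+2n_2$. Here $\Lambda=\lambda^2$.

For $\mu\in\fg_2$, define $J_\mu$ on $\fg_1$ by $J_\mu v\cdot v'=\mu\cdot[v,v']$. Let $\fr_\mu$ be its kernel, of dimension $k_\mu$. Let $\pm ib_j(\mu)$, with $b_1\geq\ldots\geq b_{d_\mu}>0$, be its non-zero eigenvalues. We set
$$
\pf(\mu)=\prod_j\frac{b_j(\mu)}{2\pi},\qquad E_\alpha(\mu)=\sum_j(2\alpha_j+1)b_j(\mu),\quad\alpha\in\bN_0^{d_\mu}.
$$
The map $\mu\mapsto J_\mu$ is injective, and $[0,x]$ contains at most $x$ odd integers. Hence
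\begin{equation}\label{eq_basic}
E_\alpha(\mu)\gtrsim|\mu|,\qquad \pf(\mu)\,\#\{\alpha:E_\alpha(\mu)\leq E\}\leq E^{d_\mu}.
\end{equation}
We call $\mu$ regular if $J_\mu$ has maximal rank, and we then write $d,k$ for $d_\mu,k_\mu$. Let $\fa=\bigcap_\mu\fr_\mu$ be the space of central vectors in $\fg_1$, and $m=\dim\fa\leq k$. The group is exceptional exactly when $m=k=1$.

The projection $\Gamma_1$ of $\Gamma$ to $\fg_1$ and $\Gamma_2=\Gamma\cap\fg_2$ are lattices, with $[\Gamma_1,\Gamma_1]\subset\Gamma_2$ and $\vol(M)=|\Gamma_1||\Gamma_2|$.
For $v\in\Gamma_1$, choose $z_v$ with $(v,z_v)\in\Gamma$.
If $\mu\in\Gamma_2^*$, then $\Gamma_\mu=\Gamma_1\cap\fr_\mu$ is a lattice in $\fr_\mu$, and $v\mapsto e^{i\mu\cdot z_v}$ is a character of it. By Poisson summation,
\begin{equation}\label{eq_sigma}
\sigma_\mu:=(2\pi)^{-k_\mu}\sum_{v\in\Gamma_\mu}e^{i\mu\cdot z_v}e^{i\xi\cdot v}\,d\xi
\end{equation}
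is a positive measure on $\fr_\mu$, namely $|\Gamma_\mu|^{-1}$ times the counting measure of a coset of $\Gamma_\mu^*$. It is the unit mass if $k_\mu=0$.
The next formula is of a known type \cite{Pesce,BFI}; we include a proof for arbitrary $\Gamma$.

\begin{lemma}\label{lem_N}
We have
$$
N(\Lambda)=|\Gamma_1|\sum_{\mu\in\Gamma_2^*}\pf(\mu)\sum_\alpha\sigma_\mu\{\xi:|\xi|^2\leq\Lambda-E_\alpha(\mu)\}.
$$
\end{lemma}

\begin{proof}
Let $p_t$ be the heat kernel and $p_t^\mu(v)=\int p_t(v,z)e^{-i\mu\cdot z}dz$. Conjugation by $(v',z')$ sends $(v,z)$ to $(v,z+[v,v'])$. By Poisson summation over $\Gamma_2$, the heat trace equals
$$
\sum_{\mu\in\Gamma_2^*}\sum_{v\in\Gamma_1}p_t^\mu(v)e^{i\mu\cdot z_v}\int_{\fg_1/\Gamma_1}e^{i\mu\cdot[v,v']}dv'
=|\Gamma_1|\sum_{\mu\in\Gamma_2^*}\sum_{v\in\Gamma_\mu}p_t^\mu(v)e^{i\mu\cdot z_v}.
$$
For $v\in\fr_\mu$, Mehler's formula gives
$$
p_t^\mu(v)=\frac{e^{-|v|^2/4t}}{(4\pi t)^{k_\mu/2}}\prod_j\frac{b_j}{4\pi\sinh tb_j}
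=\frac{\pf(\mu)}{(2\pi)^{k_\mu}}\sum_\alpha\int_{\fr_\mu}e^{-t(|\xi|^2+E_\alpha(\mu))}e^{i\xi\cdot v}d\xi .
$$
Thus both sides of the statement have the same Laplace--Stieltjes transform.
\end{proof}

\subsection{Removing the non-central elements}
The space $\fa$ is rational. So $\Gamma_\fa=\Gamma_1\cap\fa$ is a lattice in $\fa$, and $\cZ=\Gamma\cap(\fa\oplus\fg_2)$ is a lattice in the centre.
For regular $\mu\in\Gamma_2^*$, define $\sigma'_\mu$ by restricting the sum in \eqref{eq_sigma} to $\Gamma_\fa$.
This is again a positive measure. It is the product of $|\Gamma_\fa|^{-1}$ times the counting measure of $\{\eta\in\fa:(\eta,\mu)\in\cZ^*\}$ with $(2\pi)^{m-k}$ times the Lebesgue measure of $\fr_\mu\cap\fa^\perp$.

Let $S(\Lambda)$ be the expression in Lemma \ref{lem_N}, restricted to regular $\mu$ and with $\sigma'_\mu$ in place of $\sigma_\mu$. Then, for a constant $c_2>0$,
\begin{equation}\label{eq_S}
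S(\Lambda)=c_2\sum_{(\eta,\mu)\in\cZ^*}f(\mu,\Lambda-|\eta|^2),\qquad
f(\mu,E):=\pf(\mu)\sum_\alpha(E-E_\alpha(\mu))_+^{(k-m)/2},
\end{equation}
where we put $f(\mu,E)=0$ if $\mu$ is not regular.

We will use the elementary fact that a real algebraic set of dimension $e$ contains $O(R^e)$ points of a given lattice in the ball of radius $R\geq1$. The same holds for semi-algebraic sets, since Zariski closure preserves their dimension \cite[Section 2.8]{BCR}.

\begin{lemma}\label{lem_count}
Let $H,R\geq1$. The number of pairs $(\mu,v)$ with $\mu\in\Gamma_2^*$ regular, $v\in\Gamma_\mu\setminus\fa$, $|\mu|\leq H$ and $|v|\leq R$ is
$$
O\big(R^{k+1}H^{n_2-1}(1+R/H)^{n_2}\big).
$$
\end{lemma}

\begin{proof}
The set $X=\{(\mu,v)\in\fg_2\times\fg_1:\mu\mbox{ regular},\ J_\mu v=0\}$ is semi-algebraic of dimension $n_2+k$.
Let $X_r$ be the set of $v$ in its projection to $\fg_1$ for which the linear map $\mu\mapsto J_\mu v$ has rank $r$.
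The fibre of $X$ over $v\in X_r$ is a non-empty open subset of a vector space of dimension $n_2-r$. Therefore $\dim X_r\leq k+r$.
So there are $O(R^{k+r})$ choices of $v\in X_r$, and, uniformly in $v$, $O(H^{n_2-r})$ choices of $\mu$. Finally, $v\notin\fa$ means $r\geq1$.
\end{proof}

\begin{proposition}\label{prop_NS}
We have $S(\Lambda-8)-C\Lambda^{Q/2-1}\leq N(\Lambda)\leq S(\Lambda+8)+C\Lambda^{Q/2-1}$.
\end{proposition}

\begin{proof}
By \eqref{eq_basic}, only those $\mu$ with $|\mu|\lesssim\Lambda$ contribute to $N(\Lambda)$ or $S(\Lambda)$.
Testing \eqref{eq_sigma} against $e^{-|\xi|^2/\Lambda}$ shows that $\sigma_\mu\{|\xi|\leq\lambda\}\lesssim\lambda^{k_\mu}$ uniformly in $\mu$. Hence each $\mu$ contributes $O(\Lambda^{n_1/2})$ to $N(\Lambda)$.
The non-regular $\mu$ lie in a hypersurface, so they contribute $O(\Lambda^{n_1/2+n_2-1})=O(\Lambda^{Q/2-1})$ in total. This settles the case $k=0$, and we now assume $k\geq1$.

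Let $\mu$ be regular and $0\leq\rho\leq\lambda$. In $\fr_\mu$, convolve the indicator of the ball of radius $\rho+1/\lambda$ with a fixed smooth radial probability density, rescaled to have support in the ball of radius $1/\lambda$. The resulting function $\Psi$ satisfies, for any $L$,
$$
1_{|\xi|^2\leq\rho^2}\leq\Psi(\xi)\leq1_{|\xi|^2\leq\rho^2+8},\qquad
|\widehat\Psi(v)|\lesssim\lambda^{\frac{k-1}2}|v|^{-\frac{k+1}2}(1+|v|/\lambda)^{-L}.
$$
By \eqref{eq_sigma},
$$
\Big|\int\Psi\,d\sigma_\mu-\int\Psi\,d\sigma'_\mu\Big|\lesssim
e_\mu:=\lambda^{\frac{k-1}2}\sum_{v\in\Gamma_\mu\setminus\fa}|v|^{-\frac{k+1}2}(1+|v|/\lambda)^{-L}.
$$
For $L$ large, Lemma \ref{lem_count} gives
$$
\sum_{\mu\ {\rm regular},\ |\mu|\lesssim\Lambda}e_\mu\lesssim\Lambda^{n_2-1}\lambda^{\frac{k-1}2}\sum_{R=1,2,4,\ldots}R^{\frac{k+1}2}(1+R/\lambda)^{n_2-L}\lesssim\Lambda^{n_2-1+k/2}.
$$
We take $\rho^2=\Lambda-E_\alpha(\mu)$ and sum over $\alpha$ and $\mu$. By \eqref{eq_basic}, the total error is $O(\Lambda^{d+n_2-1+k/2})=O(\Lambda^{Q/2-1})$.
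Both measures being positive, we obtain $N(\Lambda)\leq S(\Lambda+8)$ and $S(\Lambda)\leq N(\Lambda+8)$ up to this error.
\end{proof}

\subsection{The sum over the centre}
The following lemma compares a bounded displacement of $\mu$ in any direction with a radial displacement. We write $\mu=r\omega$ with $r>0$ and $|\omega|=1$.

\begin{lemma}\label{lem_tau}
Given $C_1>0$, there is a measurable function $\tau=\tau(\omega)\in(0,\infty]$ such that:
\begin{enumerate}
\item if $r\geq2\tau$ and $|\mu_0-r\omega|\leq C_1$, then $\omega$ and $\mu_0$ are regular and
$$
(r-\tau)b_j(\omega)\leq b_j(\mu_0)\leq(r+\tau)b_j(\omega),\qquad j=1,\ldots,d;
$$
\item $\int_{|\mu|\leq H}\min(1,\tau/r)\,d\mu\lesssim H^{n_2-1}\log H$ for $H\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the minors of $J_\mu$ and their partial derivatives of all orders. Let $\mathcal Q$ be the finite set of the non-zero polynomials among them. Put
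$$
\epsilon(\mu)=\sum_{q\in\mathcal Q}\sum_{i=1}^{n_2}\Big|\frac{\partial_iq(\mu)}{q(\mu)}\Big|,
$$
with $\epsilon(\mu)=\infty$ if some $q\in\mathcal Q$ vanishes at $\mu$. This function is homogeneous of degree $-1$, and $\mu$ is regular wherever it is finite.
By induction, $|\partial^\beta q|\leq\epsilon^{|\beta|}|q|$ for $q\in\mathcal Q$.
If $\epsilon(\mu)\leq1$ and $|\mu_0-\mu|\leq C_1$, Taylor's formula gives $|q(\mu_0)-q(\mu)|\lesssim\epsilon(\mu)|q(\mu)|$.
The minors are the entries of the exterior powers of $J_\mu$, so
$$
\|{\textstyle\bigwedge^{2j}}J_{\mu_0}-{\textstyle\bigwedge^{2j}}J_\mu\|\lesssim\epsilon(\mu)\|{\textstyle\bigwedge^{2j}}J_\mu\| .
$$
The operator norm of $\bigwedge^{2j}J_\mu$ is $(b_1(\mu)\cdots b_j(\mu))^2$. Taking quotients, we find $C_2$ such that $|b_j(\mu_0)/b_j(\mu)-1|\leq C_2\epsilon(\mu)$ whenever $C_2\epsilon(\mu)\leq1/2$. This is (1) with $\tau(\omega)=C_2\epsilon(\omega)$.

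On almost every line parallel to the $i$-th axis, $|\partial_iq/q|\leq\sum_\zeta|\mu_i-\zeta|^{-1}$, where $\zeta$ runs over the complex roots of the restriction of $q$. As $\int_{-H}^H\min(1,|t-\zeta|^{-1})dt\lesssim\log H$ uniformly in $\zeta$, we obtain (2).
\end{proof}

\begin{lemma}\label{lem_osc}
Let $k\geq1$ and $l\geq0$. Uniformly in $r_0\in[0,1]$, $t\in\bR$ and $y\in\bR^k$ with $|y|\geq1$,
$$
\int_{r_0}^1\int_{|\xi|^2\leq1-r}e^{-i(\xi\cdot y+rt)}\,d\xi\ r^l\,dr=O(|y|^{-1-k/2}).
$$
\end{lemma}

\begin{proof}
Let $\rho=\sqrt{1-r}$. By the asymptotics of Bessel functions,
$$
\int_{|\xi|\leq\rho}e^{-i\xi\cdot y}d\xi=C\rho^{\frac{k-1}2}|y|^{-\frac{k+1}2}\cos\big(\rho|y|-\tfrac{(k+1)\pi}4\big)+O\big(\rho^{\frac{k-3}2}|y|^{-\frac{k+3}2}\big).
$$
The error is integrable in $r$. In the main term, the phases $rt\pm|y|\sqrt{1-r}$ have second derivative of modulus at least $|y|/4$, and the amplitude has bounded variation. Van der Corput's lemma gives the extra factor $|y|^{-1/2}$.
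\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (iii)]
By Proposition \ref{prop_NS}, it suffices to show that $S(\Lambda)$ is a constant multiple of $\Lambda^{Q/2}$ up to the stated error. The constant is then identified by Part (i).

\emph{Smoothing.} Let $\chi_1$ be a fixed smooth probability density on $\fa$, rescaled to have support in $|\eta|\leq1/\lambda$. (If $m=0$, the variable $\eta$ is absent.)
Let $\chi_2$ be a smooth compactly supported probability density on $\fg_2$ whose $\Gamma_2^*$-periodisation is constant, so that $\widehat\chi_2$ vanishes on $\Gamma_2\setminus\{0\}$. It is obtained by mollifying the normalised indicator of a fundamental parallelepiped.
We apply Lemma \ref{lem_tau} with $C_1$ such that $\chi_2$ is supported in $|\mu|\leq C_1$, and we set
$$
F^\pm(\eta,r\omega)=1_{r\geq2\tau}\,(1\mp\tau/r)^{n_2-1}f\big((r\mp\tau)\omega,\ \Lambda\pm3-|\eta|^2\big).
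$$
These functions are bounded and compactly supported.

Let $|\eta-\eta_0|\leq1/\lambda$ and $|r\omega-\mu_0|\leq C_1$, and write $f_0=f(\mu_0,\Lambda-|\eta_0|^2)$. By \eqref{eq_basic},
$$
0\leq f_0\lesssim\Lambda^{d+(k-m)/2}\,1_{|\eta_0|\leq\lambda}\,1_{r\leq C\Lambda}.
$$
We have $\big||\eta|^2-|\eta_0|^2\big|\leq3$ as soon as one of the two norms is at most $\lambda$. If $r\geq2\tau$, Lemma \ref{lem_tau} (1) therefore gives $f_0\leq(1+C\tau/r)F^+(\eta,r\omega)$ and $F^-(\eta,r\omega)\leq(1+C\tau/r)f_0$. So, whether or not $r\geq2\tau$,
$$
F^-(\eta,r\omega)-C\min(1,\tau/r)f_0\ \leq\ f_0\ \leq\ F^+(\eta,r\omega)+C\min(1,\tau/r)f_0 .
$$
We integrate against $\chi_1(\eta_0-\eta)\chi_2(\mu_0-\mu)\,d\eta\,d\mu$ and sum over $(\eta_0,\mu_0)\in\cZ^*$.
For each $\mu_0\in\Gamma_2^*$ there are $O(\lambda^m)$ values of $\eta_0$ with $|\eta_0|\leq\lambda$. By Lemma \ref{lem_tau} (2), the error terms add up to
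$$
O(\Lambda^{d+k/2}\Lambda^{n_2-1}\log\Lambda)=O(\Lambda^{Q/2-1}\log\Lambda).
$$
By \eqref{eq_S} and Poisson summation, $S(\Lambda)$ lies, up to this error, between the two sums
\begin{equation}\label{eq_poisson}
c_3\sum_{(v,z)\in\cZ}\widehat{F^\pm}(v,z)\,\widehat\chi_1(v)\,\widehat\chi_2(z),
\end{equation}
where $c_3>0$ is a constant.

\emph{Fourier transforms.} We regard $\fa$ as a subspace of $\bR^k$, and the power in the definition of $f$ as a multiple of the volume of a ball in the remaining $k-m$ variables. After the shift of $r$ by $\tau$, the transform $\widehat{F^\pm}(v,z)$ is a constant multiple of
$$
\int_{|\omega|=1}e^{\mp i\tau\omega\cdot z}\,\pf(\omega)\sum_\alpha
\int_{2\tau\mp\tau}^\infty\int_{|\xi|^2+rE_\alpha(\omega)\leq\Lambda\pm3}e^{-i(\xi\cdot v+r\omega\cdot z)}\,d\xi\ r^{d+n_2-1}dr\,d\omega .
$$
Note that $\pf(\omega)\sum_\alpha E_\alpha(\omega)^{-d-n_2}$ is bounded for regular $\omega$, by \eqref{eq_basic}.

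Among the terms of \eqref{eq_poisson} with $v=0$, only $z=0$ survives. In that term, extending the integral to all $r>0$ costs $O(\Lambda^{Q/2-1}\log\Lambda)$, by \eqref{eq_basic} and Lemma \ref{lem_tau} (2). By scaling, the extended integral is $c_4(\Lambda\pm3)^{Q/2}$, with the same constant $c_4$ for both signs. This finishes the proof if $m=0$.

For $v\neq0$, we rescale $\xi$ by $(\Lambda\pm3)^{1/2}$ and $r$ by $(\Lambda\pm3)/E_\alpha(\omega)$. Lemma \ref{lem_osc} gives
$|\widehat{F^\pm}(v,z)|\lesssim\Lambda^{Q/2}(\lambda|v|)^{-1-k/2}$.
The sum of $|\widehat\chi_2|$ over a coset of $\Gamma_2$ is bounded. As $m\leq k$, these terms contribute at most
$$
C\Lambda^{Q/2}\sum_{v\in\Gamma_\fa\setminus\{0\}}(\lambda|v|)^{-1-k/2}(1+|v|/\lambda)^{-L}\lesssim
\begin{cases}
\Lambda^{Q/2}\lambda^{-2}\log\lambda&\mbox{if }k\geq2,\\
\Lambda^{Q/2}\lambda^{-3/2}&\mbox{if }k=m=1 .
\end{cases}
$$
The second case is the exceptional one.
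\end{proof}

\section{Lower bounds}\label{sec_lower}

\subsection{The Heisenberg manifold}
Take $G=\bH_1$, $\Gamma_1=\bZ^2$ and $\Gamma_2=\bZ$. By Lemma \ref{lem_N}, each $k\in\bZ\setminus\{0\}$ and $\alpha\in\bN_0$ give the eigenvalue $2\pi|k|(2\alpha+1)$ with multiplicity $|k|$.
For odd $n$, the function $N$ thus jumps by at least $2\sum_{k|n}k$ at $2\pi n$. This is $\gtrsim n\log\log n$ when $n$ is the product of the first odd primes. As $Q=4$, this proves Theorem \ref{thm_lower} (1).

\subsection{Twisted products}
Let $s\in\{2,3\}$. If $s=2$, let $G'=\bH_1$ and $d=1$. If $s=3$, let $d=3$ and let $G'$ be the seven-dimensional stratified group with non-zero brackets
$$
[X_2,X_3]=Y_1,\quad[X_3,X_1]=Y_2,\quad[X_1,X_2]=Y_3,\quad[X_1,Y_1]=[X_2,Y_2]=Z,\quad[X_3,Y_3]=-2Z .
$$
The Jacobi identity reduces to $1+1-2=0$.
In both cases the centre is a line $\bR Z$ of weight $s$, the form $Z^*([\cdot,\cdot])$ is non-degenerate on the $2d$-dimensional space $\fg'/\bR Z$, and the homogeneous dimension is $s(d+1)$.
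The structure constants are rational, so $G'$ has a discrete co-compact subgroup $\Gamma'$. We rescale $Z$ so that the centre of $\Gamma'$ is $\exp(\bZ Z)$.

By Moore and Wolf \cite{MW}, for $k\in\bZ\setminus\{0\}$ there is a unique irreducible representation with central character $\exp(zZ)\mapsto e^{2\pi ikz}$. It occurs in $L^2(\Gamma'\backslash G')$ with multiplicity $m_0|k|^d$, where $m_0>0$ is a constant.
By dilation and complex conjugation, the eigenvalues of the sub-Laplacian $\cL'$ in this representation are $|k|^{2/s}E_j$ for a fixed sequence $0<E_0\leq E_1\leq\ldots$ For $s=2$ we have $E_j=(2j+1)E_0$.

The functions with $k=0$ live on a nilmanifold of homogeneous dimension $sd$. Since the heat kernel is positive, the heat trace for $k=1$ is at most that for $k=0$. By \eqref{eq_fischer},
\begin{equation}\label{eq_Ej}
\#\{j:E_j\leq E\}\lesssim E^{sd/2}.
\end{equation}

We consider $-\partial^2+\cL'$ on $G=\bR\times G'$, for which $Q=1+s(d+1)$, and the subgroups
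$$
\Gamma_\theta=\{(2\pi n,\ \gamma\exp(n\theta Z)):n\in\bZ,\ \gamma\in\Gamma'\},\qquad\theta\in\bR .
$$
Their covolume does not depend on $\theta$. Separating variables, we see that the eigenvalues on $\Gamma_\theta\backslash G$ with $k\neq0$ are
\begin{equation}\label{eq_spec}
(l-k\theta)^2+|k|^{2/s}E_j,\qquad l\in\bZ,\ j\in\bN_0,\quad\mbox{with multiplicity }m_0|k|^d .
\end{equation}
Those with $k=0$ do not depend on $\theta$, and contribute $O(\lambda^{Q-s})$ to the counting function $N_\theta(\lambda^2)$.
Items (2) and (3) of Theorem \ref{thm_lower} are the two cases of the following statement.

\begin{proposition}\label{prop_baire}
For every $\theta$ outside a meagre set, the remainder on $\Gamma_\theta\backslash G$ is not $O(\eps(\Lambda)\Lambda^{(Q-1-1/s)/2})$.
\end{proposition}

For the proof, we fix $\beta=\frac2sE_0^{s/2}$ and set
$$
h_j(y)=\int_{(y-\beta u)^2+|u|^{2/s}E_j\leq1}|u|^d\,du,\qquad h=\sum_jh_j,\qquad
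e(\rho)=\frac1\rho\sum_{n\in\bZ}h\Big(\frac n\rho\Big)-\int_\bR h .
$$
By \eqref{eq_Ej}, the series defining $h$ converges uniformly. So $h$ is continuous, even and compactly supported.

\begin{lemma}\label{lem_riemann}
As $\rho\to\infty$, the function $e(\rho)$ tends to $0$ but is not $o(\rho^{-1-1/s})$.
\end{lemma}

\begin{proof}
Integrating first in $y$ and substituting $|u|=E_j^{-s/2}(1-\xi^2)^{s/2}$, we find
$$
\widehat h_j(t)=\frac{2s}{t}\,E_j^{-s(d+1)/2}\int_{-1}^1\sin\big(t\Phi_j(\xi)\big)\,\xi(1-\xi^2)^{s(d+1)/2-1}d\xi ,
$$
where
$$
\Phi_j(\xi)=\xi+\beta E_j^{-s/2}(1-\xi^2)^{s/2},\qquad
\Phi_j'(\xi)=1-2(E_0/E_j)^{s/2}\xi(1-\xi^2)^{s/2-1}.
$$
If $E_j>E_0$, then $\Phi_j'$ is bounded below by a positive constant and has bounded variation, uniformly in $j$. We use here $E_j\geq3E_0$ for $s=2$, and $2\xi\sqrt{1-\xi^2}\leq1$ for $s=3$. These $j$ contribute $O(t^{-2})$ to $\widehat h(t)$.

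If $E_j=E_0$, the phase has a single critical point $\xi_0$. For $s=2$ it is $1/2$ and is non-degenerate. For $s=3$ it is $1/\sqrt2$, and $\Phi_0''(\xi_0)=0\neq\Phi_0'''(\xi_0)$.
The amplitude does not vanish at $\xi_0$, and $\Phi_0(\xi_0)>0$. By stationary phase \cite[Chapter VIII]{Stein}, there is a complex number $c\neq0$ such that
$$
\widehat h(t)=t^{-1-1/s}\big({\rm Im}(c\,e^{it\Phi_0(\xi_0)})+o(1)\big),\qquad t\to+\infty .
$$
In particular $\widehat h(t)$ is $O(t^{-1-1/s})$ but not $o(t^{-1-1/s})$.

Poisson summation gives $e(\rho)=2\sum_{n\geq1}\widehat h(2\pi n\rho)$, which tends to $0$. M\"obius inversion, justified by absolute convergence, gives $2|\widehat h(2\pi\rho)|\leq\sum_{n\geq1}|e(n\rho)|$. If $e(\rho)$ were $o(\rho^{-1-1/s})$, the same would be true of $\widehat h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_baire}]
After enlarging $\eps$, we may assume that it is continuous for large $\Lambda$. For large $K\in\bN$, let $\Theta_K$ be the set of $\theta$ such that
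$$
|\Rem(\Lambda)|\leq K\eps(\Lambda)\Lambda^{(Q-1-1/s)/2}\qquad\mbox{for all }\Lambda\geq K .
$$
This set is closed. Indeed, by \eqref{eq_spec} the inequality passes to a limit in $\theta$ at every $\Lambda$ outside the limiting spectrum, and then at every $\Lambda\geq K$ by right-continuity. It remains to show that $\Theta_K$ has empty interior.

Suppose that $\Theta_K$ contains a neighbourhood of a reduced fraction $q'/q$. For large $\lambda$, it then contains $\theta=q'/q+\beta\lambda^{1-s}$.
In \eqref{eq_spec}, put $n=lq-kq'$ and $k=\lambda^su$. For each $n$, the integer $k$ runs over one residue class modulo $q$, and the eigenvalue is at most $\lambda^2$ exactly when
$$
\Big(\frac{n}{q\lambda}-\beta u\Big)^2+|u|^{2/s}E_j\leq1 .
$$
This forces $n=O(\lambda)$, and it confines $k$ to a bounded number of intervals inside $|k|\leq k_j:=\lambda^sE_j^{-s/2}$. For fixed $n$ and $j$, the sum of $|k|^d$ is therefore
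$$
\frac{\lambda^{s(d+1)}}q\,h_j\Big(\frac n{q\lambda}\Big)+O\big(\min(k_j^d,k_j^{d+1})\big).
$$
By \eqref{eq_Ej}, the sum of these errors over $j$ is $O(\lambda^{sd}\log\lambda)$. Summing over $n$, we obtain
$$
N_\theta(\lambda^2)=m_0\lambda^Q\Big(\int_\bR h+e(q\lambda)\Big)+O(\lambda^{Q-s}\log\lambda).
$$
Since $\theta\in\Theta_K$ and $e(q\lambda)\to0$, the number $m_0\int h$ is the constant in the Weyl law. As $s>1+1/s$, it follows that $e(q\lambda)=o(\lambda^{-1-1/s})$. This contradicts Lemma \ref{lem_riemann}.
\end{proof}

\end{document}
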